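\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ceq}{\mathcal{C}_{eq}}
\newcommand{\Aeq}{\mathcal{A}_{eq}}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\tX}{\tilde X}

\begin{document}

\title[Harmonic functions for tilted RWRE]{A short construction of harmonic functions for tilted random walks in random environments in dimensions four and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a nearest-neighbor walk in a uniformly elliptic i.i.d.\ environment on $\ZZ^d$, $d\ge4$, satisfy Sznitman's condition (\textbf{T}). Yilmaz proved that small exponential tilts of its kernel have positive harmonic functions in $L^2$, and that the resulting h-transforms describe the minimizers in the large deviation variational formulae. His proof rests on a second moment estimate and a non-intersection estimate from two earlier papers.

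We give a short proof that uses neither. Without the tilt, the transfer operator of two walks in a common environment has an explicit positive fixed point. By the maximum principle and the Fredholm alternative, this fixed point survives a small tilt. The argument also solves the adjoint equation. Consequently, the invariant measure of the h-transform is equivalent to the law of the environment, and Rosenbluth's formula has a unique minimizer without being modified.
\end{abstract}

\subjclass[2020]{60K37, 60F10, 82C41}
\keywords{Random environment, large deviations, harmonic functions, Doob h-transform, Fredholm alternative}
\maketitle

\section{Introduction}

\subsection{The model}
Put $U:=\{\pm e_1,\dots,\pm e_d\}$. An environment $\omega=(\omega_x)_{x\in\ZZ^d}$ assigns to each site a probability vector $\omega_x=(\pi(x,x+z))_{z\in U}$. It is drawn from a probability space $(\Omega,\mathcal B,\PP)$, on which the shifts act by $(T_y\omega)_x=\omega_{x+y}$. We always suppose that
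\begin{equation}\label{env}
\text{the $\omega_x$ are i.i.d., and $\pi(x,x+z)\ge\delta$ for all $x$, $z$ and some constant $\delta>0$.}
\end{equation}
The Markov chain $X=(X_i)_{i\ge0}$ with these transition probabilities is the random walk in a random environment (RWRE). When it starts at $x$, its quenched law is $P_x^\omega$ and its averaged law is $P_x:=\EE\{P_x^\omega\}$. A subscript $o$ stands for the origin. We write $Z_i:=X_i-X_{i-1}$ and $X[0,n]:=(X_0,\dots,X_n)$.

An \emph{environment kernel} is a measurable $\hat\pi:\Omega\times U\to[0,1]$ with $\sum_z\hat\pi(\cdot,z)=1$. It acts on functions by $\hat\pi f(\omega):=\sum_z\hat\pi(\omega,z)f(T_z\omega)$. A probability measure $\QQ$ on $\Omega$ is \emph{$\hat\pi$-invariant} if $\int\hat\pi f\,d\QQ=\int f\,d\QQ$ for all bounded measurable $f$.

The \emph{level} of a site is $\ell(x):=\langle x,e_1\rangle$. We set
\[
\VV:=\{x:\ell(x)=0\}\cong\ZZ^{d-1},\qquad \mathcal B_N^+:=\sigma(\omega_x:\ell(x)\ge-N).
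\]

\subsection{Summary of results}

\subsubsection{Summary of previous results}
For ballistic walks in $d\ge4$, Yilmaz \cite{Y11b} constructed positive harmonic functions for small exponential tilts of $\pi$. He then showed that their h-transforms produce the minimizers in the formulae of Varadhan and (after a modification) Rosenbluth.

The construction has three layers. The first is the theorem of Berger and Zeitouni \cite{BZ} that two walks in one environment avoid each other with uniformly positive probability. The second is the $L^2$ estimate that forms the core of \cite{Y11a}. It is obtained from the first by a renewal analysis of the intersections of two tilted walks. The third, in \cite{Y11b}, extends that estimate to walks that may backtrack. We know of no later proof. The related work \cite{BMRS} assumes low disorder and also goes through intersection estimates.

\subsubsection{Summary of our results}
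We replace the three layers by one soft argument. Consider the difference of two walks at their common regeneration levels. Its transfer operator is a summable perturbation of a random walk on $\ZZ^{d-1}$, and that random walk is transient because $d\ge4$. The existence of a bounded positive fixed point then becomes an equation of the form ``identity plus compact''. Without the tilt, the probability that neither walk backtracks is a solution, and the maximum principle shows that the equation is nondegenerate. Hence there is a solution for small tilts, and the $L^2$ bound follows at once. We never have to count the intersections or bound the probability of avoiding them.

Section \ref{prev} collects the background and Section \ref{results} states the results. The main theorem is proved in Section \ref{harm}, and its consequences in Sections \ref{aver} and \ref{quen}.

\section{Previous results on large deviations for RWRE}\label{prev}

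Apart from textbook material, this section contains everything that we use without proof. All of it concerns a single walk and is valid for every $d\ge2$.

\subsection{Regeneration times and Sznitman's condition}
Let $H_n:=\inf\{i:\ell(X_i)\ge n\}$ and $\beta:=\inf\{i:\ell(X_i)<\ell(X_0)\}$. For a walk started in $\VV$, call $n\ge1$ a \emph{regeneration level} if $\ell(X_i)\ge n$ for all $i\ge H_n$. The hitting times of the successive regeneration levels are $\tau_1<\tau_2<\cdots$. Condition $(\mathbf T,e_1)$ of Sznitman \cite{S01} requires that $\ell(X_i)\to\infty$ $P_o$-a.s., and that $\max_{i\le\tau_1}|X_i|$ have an exponential moment under $P_o$. As in \cite{Y11b}, the standing assumption is
\begin{equation}\label{A}
d\ge4,\quad\text{\eqref{env}}\quad\text{and}\quad(\mathbf T,e_1).
\end{equation}

The walk is \emph{nonnestling} if $\operatorname{ess\,inf}\sum_z\pi(0,z)\langle z,\hat u\rangle>0$ for some unit vector $\hat u$, and \emph{nestling} otherwise. To treat the two cases together, define the \emph{size} of a path $\gamma=(x_0,\dots,x_k)$ by
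\[
s(\gamma):=k\quad\text{(nonnestling case)},\qquad s(\gamma):=\max_i|x_i-x_0|\quad\text{(nestling case)}.
\]
The size is subadditive under concatenation and does not decrease when a path is extended. It is at least $\max_i|x_i-x_0|$ in both cases.

\begin{lemma}\label{regen}
Assume \eqref{A}.
\begin{enumerate}
\item[(a)] $P_o(\beta=\infty)>0$. Under $P_o$, the regeneration times split the sequence of steps into independent blocks. Every block but the first has the law of the first block under $P_o(\,\cdot\,|\,\beta=\infty)$.
\item[(b)] $E_o[\exp\{c\,s(X[0,\tau_1])\}]<\infty$ for some $c>0$.
\end{enumerate}
\end{lemma}

Part (a) is from \cite{SZ}. Part (b) is $(\mathbf T,e_1)$ in the nestling case. For the nonnestling case, see \cite{S00} and \cite[Lemma 8]{Y11a}.

\subsection{The logarithmic moment generating functions}
By \cite{V}, $X_n/n$ obeys quenched and averaged large deviation principles, with convex rate functions $I_q$ and $I_a$. Their convex conjugates are
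\[
\Lambda_q(\theta):=\lim_{n}\frac1n\log E_o^\omega[e^{\langle\theta,X_n\rangle}]\quad(\PP\text{-a.s.}),\qquad
\Lambda_a(\theta):=\lim_{n}\frac1n\log E_o[e^{\langle\theta,X_n\rangle}].
\]
Jensen's inequality gives $\Lambda_q\le\Lambda_a$, and clearly $|\Lambda_a(\theta)|\le|\theta|$. Let $\mathcal C(c)$ be the set $\{|\theta|<c\}$ in the nonnestling case, and $\{|\theta|<c,\ \Lambda_a(\theta)>0\}$ in the nestling case. Write
\[
\lambda:=\Lambda_a(\theta),\qquad F_i:=\exp\{\langle\theta,X_i-X_0\rangle-\lambda i\}.
\]

\begin{theorem}[{\cite[Section 2]{Y10}}; see also \cite{PZ}]\label{ann}
Assume \eqref{A}. For some $c_1>0$, $\Lambda_a$ is analytic with positive definite Hessian on $\mathcal C(c_1)$. For $\theta\in\mathcal C(c_1)$,
\[
E_o[F_{\tau_1}|\,\beta=\infty]=1,\qquad E_o[\tau_1F_{\tau_1}|\,\beta=\infty]<\infty,\qquad
\nabla\Lambda_a(\theta)=\frac{E_o[X_{\tau_1}F_{\tau_1}|\,\beta=\infty]}{E_o[\tau_1F_{\tau_1}|\,\beta=\infty]}.
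\]
\end{theorem}

In particular, $\nabla\Lambda_a$ is one-to-one on $\mathcal C(c_1)$, since a convex function is affine between two points where its gradients agree.

\subsection{Varadhan's variational formula}
Let $\alpha$ be the law of the past $v=(x_i)_{i\le0}$, $x_0=0$, of a transient walk with stationary ergodic increments in $U$. Let $q_\alpha(v,\cdot)$ be the conditional law of its next step. If $v$ contains $n_y$ jumps from $0$ to $y$, put
\[
q(v,z):=\frac{\EE\{\pi(0,z)\prod_{y\in U}\pi(0,y)^{n_y}\}}{\EE\{\prod_{y\in U}\pi(0,y)^{n_y}\}}.
\]
Varadhan \cite{V} showed that, for $\xi\ne0$,
\begin{equation}\label{var}
I_a(\xi)=\inf\Big\{\int\sum_zq_\alpha(v,z)\log\frac{q_\alpha(v,z)}{q(v,z)}\,d\alpha(v):\ \alpha\text{ has mean step }\xi\Big\}.
\end{equation}
For $\theta\in\mathcal C(c_1)$, let $\nu_\theta$ be the law of the path made of i.i.d.\ blocks, each distributed as $X[0,\tau_1]$ under $F_{\tau_1}\,dP_o(\,\cdot\,|\,\beta=\infty)$. Its stationary version $\bar\mu_\theta$ is defined by
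\begin{equation}\label{mubar}
\int f\,d\bar\mu_\theta:=\frac{E^{\nu_\theta}\big[\sum_{j<\tau_1}f(Z_{j+1},Z_{j+2},\dots)\big]}{E^{\nu_\theta}[\tau_1]}.
\end{equation}
By Theorem \ref{ann}, its mean step is $\nabla\Lambda_a(\theta)$.

\begin{theorem}[{\cite[Definition 9 and Theorem 10]{Y10}}]\label{annmin}
Assume \eqref{A} and let $\theta\in\mathcal C(c_1)$. The past of the two-sided walk whose steps have law $\bar\mu_\theta$ is the only minimizer of \eqref{var} at $\xi=\nabla\Lambda_a(\theta)$.
\end{theorem}

\subsection{Rosenbluth's variational formula}
By \cite{Ro} (see also \cite{Y09}),
\begin{equation}\label{ros}
I_q(\xi)=\inf_{(\hat\pi,\QQ)}\int\sum_z\hat\pi(\omega,z)\log\frac{\hat\pi(\omega,z)}{\pi(0,z)}\,d\QQ(\omega).
\end{equation}
Here $\hat\pi$ is a strictly positive environment kernel, $\QQ\ll\PP$ is $\hat\pi$-invariant, and the mean step $\int\sum_z\hat\pi(\omega,z)z\,d\QQ$ equals $\xi$. Kernels that agree $\QQ$-a.s.\ are identified.

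\section{Our results}\label{results}

\subsection{Existence of harmonic functions}
Set $\pi^\theta(\omega,z):=\pi(0,z)e^{\langle\theta,z\rangle-\Lambda_a(\theta)}$. The main theorem of \cite{Y11b}, Theorem 3.1 there, is the following.

\begin{theorem}\label{main}
Assume \eqref{A}. There is a $c_2\in(0,c_1)$ with the following property. For each $\theta\in\Ceq:=\mathcal C(c_2)$ we have $\Lambda_q(\theta)=\Lambda_a(\theta)$, and some $\PP$-a.s.\ positive $h\in L^2(\PP)$ satisfies
\begin{equation}\label{harmonic}
h(\omega)=\sum_{z\in U}\pi^\theta(\omega,z)\,h(T_z\omega)\qquad\PP\text{-a.s.}
\end{equation}
\end{theorem}

In \cite{Y11b}, too, $c_2$ is an unspecified small constant. There the equality $\Lambda_q=\Lambda_a$ is imported from \cite{Y11a}, whereas here it is a by-product. The \emph{h-transform} is the environment kernel
\begin{equation}\label{doob}
\hat\pi^\theta(\omega,z):=\pi^\theta(\omega,z)\,h(T_z\omega)/h(\omega).
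\end{equation}
We write $P_o^{\theta,\omega}$ for the law of the walk from the origin that steps from $x$ to $x+z$ with probability $\hat\pi^\theta(T_x\omega,z)$.

\subsection{The minimizer of Varadhan's formula}
Let $\Aeq:=\nabla\Lambda_a(\Ceq)$. Each $\xi\in\Aeq$ equals $\nabla\Lambda_a(\theta)$ for exactly one $\theta\in\Ceq$.

\begin{theorem}\label{second}
Assume \eqref{A}, and let $\xi=\nabla\Lambda_a(\theta)$ with $\theta\in\Ceq$.
\begin{enumerate}
\item[(a)] There is a $\hat\pi^\theta$-invariant probability measure $\QQ_\xi$ that is equivalent to $\PP$ on all of $\mathcal B$. The solution of \eqref{harmonic} in $L^2(\PP)$ is unique up to a constant factor.
\item[(b)] No other $\hat\pi^\theta$-invariant probability measure is absolutely continuous with respect to $\PP$ on every $\mathcal B_N^+$.
\item[(c)] Under $\QQ_\xi(d\omega)P_o^{\theta,\omega}$, the steps have law $\bar\mu_\theta$. Thus this stationary Markov chain induces the unique minimizer of \eqref{var}.
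\end{enumerate}
\end{theorem}

A measure as in (b) could be singular to $\PP$, so its invariance has a meaning only after a version of $h$ is fixed. We use the natural one, an increasing limit of $\mathcal B_N^+$-measurable functions; see Section \ref{version}. Theorem \ref{second} contains Theorem 3.3 of \cite{Y11b}. Whether $\QQ_\xi\ll\PP$ on $\mathcal B$ is the first question raised in Section 3.5 of that paper.

\subsection{The minimizer of Rosenbluth's formula}

\begin{theorem}\label{third}
In the setting of Theorem \ref{second}, $(\hat\pi^\theta,\QQ_\xi)$ is the unique minimizer of \eqref{ros}.
\end{theorem}

\subsection{Some comments}
\begin{enumerate}
\item In \cite{Y11b} the class of pairs in \eqref{ros} is enlarged, because $\QQ_\xi\ll\PP$ was not known. Theorem \ref{third} makes this unnecessary. We do not revisit the enlarged formula or the level-3 statement of that paper.
\item Several ingredients are borrowed. Common regeneration levels, the stopping argument in Lemma \ref{tail}, and the comparison with independent environments come from Rassoul-Agha and Sepp\"al\"ainen \cite{RS}. They are used in \cite{Y11a} as well. Splitting into irreducible bridges is standard for polymers; see \cite{IV}. The passage from an $L^2$ bound to $h$ through Ces\`aro means follows \cite{Y11b}. The operator $I-GV$ below is of the familiar Birman--Schwinger type. What we believe to be new is its use in Lemma \ref{fred} in place of all intersection estimates.
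\item The density of $\QQ_\xi$ is a product of a forward and a backward partition function, as for directed polymers in weak disorder \cite{GRS}. Lemma \ref{erg} is Kozlov's argument \cite{K}. Uniqueness among measures that are absolutely continuous on half-spaces goes back to Rassoul-Agha \cite{RA}, and the computation in Section \ref{quen} to \cite{Y09}. For $\theta=0$, an invariant measure equivalent to $\PP$ was found in \cite{BS} at low disorder and in \cite{BCR} in general.
\end{enumerate}

\section{Proof of the existence of harmonic functions}\label{harm}

Assume \eqref{A} from now on. In this section $\theta\in\mathcal C(c_1)\cup\{0\}$, and limits $\theta\to0$ are taken within this set. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Arcs and bridges}
The \emph{weight} of a nearest-neighbor path $\gamma=(x_0,\dots,x_k)$ is
\[
w_\theta(\gamma):=e^{\langle\theta,x_k-x_0\rangle-\lambda k}\prod_{i<k}\pi(x_i,x_{i+1}).
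\]
We have $|\lambda|\le|\theta|$, and $\lambda\ge0$ in the nestling case. Therefore
\begin{equation}\label{tilt}
w_\theta(\gamma)\le e^{2|\theta|s(\gamma)}w_0(\gamma).
\end{equation}

An integer $n\in(\ell(x_0),\ell(x_k)]$ is a \emph{cut level} of $\gamma$ if $\gamma$ does not go below level $n$ after first reaching it. Split $\gamma$ at that first visit. The weight of the first part depends only on the environment below level $n$, and the weight of the second part only on the rest. So the two weights are independent. The same is true for two paths split at a common cut level, and we use this throughout.

An \emph{arc} is a path whose last point is strictly higher than all the earlier ones. Its \emph{height} is $\ell(x_k)-\ell(x_0)$. A \emph{bridge} is an arc that never goes below its initial level. A one-point path is a bridge of height $0$. An arc of positive height is \emph{irreducible} if its final level is its only cut level. In a \emph{pair} of arcs, the two always have the same initial level and the same final level. A pair of positive height is \emph{irreducible} if the final level is its only common cut level. Every bridge, and every pair of bridges, splits uniquely into irreducible ones.

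For an irreducible bridge $\gamma$ from the origin, $\EE w_0(\gamma)=P_o(X[0,\tau_1]=\gamma\,|\,\beta=\infty)$. Hence the numbers $\EE w_\theta(\gamma)$ form a probability distribution on such bridges, with finite mean height. This is Theorem \ref{ann}, or Lemma \ref{regen} when $\theta=0$. Height $1$ has positive probability. Let $u_n$ be the expected total weight of the bridges of height $n$ from the origin. It is the renewal sequence of the heights, so
\begin{equation}\label{un}
u_n\le1\qquad\text{and}\qquad u_n\to u_\infty>0.
\end{equation}

\subsection{Two walks}
Let $X$ and $\tX$ start at $0$ and at $z\in\VV$. Their law is $P_{o,z}:=\EE\{P_o^\omega\otimes P_z^\omega\}$ if they share the environment, and $P_o\otimes P_z$ if their environments are independent. A tilde marks quantities that belong to $\tX$. Let $L$ be the first common regeneration level. Put
\[
S(\gamma,\tg):=s(\gamma)+s(\tg),\qquad S_L:=S(X[0,H_L],\tX[0,\tilde H_L]),\qquad \varphi(z):=P_{o,z}(\beta=\tilde\beta=\infty).
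\]

\begin{lemma}\label{tail}
\begin{enumerate}
\item[(a)] As $|z|\to\infty$, $\varphi(z)\to\varphi_\infty:=P_o(\beta=\infty)^2$. Moreover, $\kappa:=\inf_{\VV}\varphi>0$.
\item[(b)] For some $a>0$, the expectation of $e^{aS_L}$ is bounded uniformly in $z$, under both $P_{o,z}$ and $P_o\otimes P_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) With $\chi(\omega):=P_o^\omega(\beta=\infty)$, we have $\varphi(z)=\EE\{\chi\cdot\chi\circ T_z\}$. The limit holds because an i.i.d.\ field is mixing. Walking from $z$ to $0$ inside $\VV$ shows that $\chi\circ T_z\ge\delta^{|z|_1}\chi$, so each $\varphi(z)$ is positive.

(b) Let $\mathbf P_z$ be either of the two laws. For $n\ge0$, let $r(n)$ be the least $b>n$ such that one of the walks goes below level $n$ between its hitting times of $n$ and $b$. Put $r(n)=\infty$ if there is no such $b$. By (a), $\mathbf P_z(r(0)=\infty)\ge\kappa$. If $r(0)=b$, then one of the walks reaches level $b-1$ before going below $0$, so its first regeneration level is at least $b$. By Lemma \ref{regen}(b), for small $c>0$ and all $z$,
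\begin{equation}\label{contr}
\mathbf E_z[e^{cr(0)};\,r(0)<\infty]\le1-\kappa+2\sum_{b\ge1}(e^{cb}-1)P_o(\ell(X_{\tau_1})\ge b)\le1-\kappa/2.
\end{equation}
Define $n_1:=1$ and $n_{k+1}:=r(n_k)$. The event $\{n_k=n\}$ is determined by the walks up to their hitting times of $n$, which use only the environment below level $n$. The variable $r(n)$ is determined by their continuations, stopped on going below $n$, which use only the remaining environment. So, given the former, $r(n)-n$ has the law of $r(0)$ under some $\mathbf P_{z'}$. Iterating \eqref{contr} gives
\[
\mathbf E_z[e^{cn_k};\,n_k<\infty]\le e^c(1-\kappa/2)^{k-1}.
\]
The last finite $n_k$ is a common regeneration level. Hence $\mathbf E_z[e^{cL}]\le2e^c/\kappa$.

Finally, $H_n\le\tau_n$, and Lemma \ref{regen} gives $E_o[\exp\{c\,s(X[0,\tau_n])\}]\le C^n$ for small $c$. Therefore
\[
\mathbf P_z(S_L>t)\le Ce^{-cn}+2C^ne^{-ct/2}.
\]
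Take $n=\lfloor\varepsilon t\rfloor$ with $\varepsilon$ small.
\end{proof}

Give a pair of paths the two weights
\[
W_\theta(\gamma,\tg):=\EE\{w_\theta(\gamma)w_\theta(\tg)\},\qquad \overline W_\theta(\gamma,\tg):=\EE\{w_\theta(\gamma)\}\,\EE\{w_\theta(\tg)\}.
\]
They are equal unless the paths \emph{meet}, that is, have a site in common. Let $\mathcal I_z$ be the set of irreducible pairs of arcs starting at $(0,z)$. The \emph{gap} of a pair is the last point of $\tg$ minus the last point of $\gamma$; it lies in $\VV$. If $(\gamma,\tg)\in\mathcal I_z$ has gap $z'$, then
\begin{equation}\label{law}
P_{o,z}\big(X[0,H_L]=\gamma,\ \tX[0,\tilde H_L]=\tg\big)=W_0(\gamma,\tg)\,\varphi(z').
\end{equation}
Indeed, the event says that the walks follow $\gamma$ and $\tg$ and never go below the final level afterwards. Under $P_o\otimes P_z$, the same event has probability $\overline W_0(\gamma,\tg)\varphi_\infty$. So Lemma \ref{tail} yields
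\begin{equation}\label{dom}
\sup_z\sum_{\mathcal I_z}(W_0+\overline W_0)\,e^{aS}<\infty.
\end{equation}
A pair in $\mathcal I_z$ that meets has $S\ge|z|$. Hence
\begin{equation}\label{dommeet}
\sum_{z\in\VV}\ \sum_{\text{pairs in }\mathcal I_z\text{ that meet}}(W_0+\overline W_0)\,e^{aS/2}\le C\sum_{z\in\VV}e^{-a|z|/2}<\infty.
\end{equation}
From now on $|\theta|\le a/4$. By \eqref{tilt}, we then have $W_\theta\le e^{aS/2}W_0$ and $\overline W_\theta\le e^{aS/2}\overline W_0$.

For $z,z'\in\VV$, let $K_\theta(z,z')$ be the total $W_\theta$-weight of the irreducible pairs of \emph{bridges} that start at $(0,z)$ and have gap $z'$. Define $\overline K_\theta$ in the same way with $\overline W_\theta$. Put $V_\theta:=K_\theta-\overline K_\theta$, and write $\|V\|_1:=\sum_{z,z'}|V(z,z')|$.

\begin{lemma}\label{kernels}
\begin{enumerate}
\item[(a)] $\overline K_\theta(z,z')=p_\theta(z'-z)$ for a symmetric probability distribution $p_\theta$ on $\VV$, and $p_\theta\to p_0$ in $\ell^1$ as $\theta\to0$.
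\item[(b)] $\|V_\theta\|_1<\infty$, and $\|V_\theta-V_0\|_1\to0$ as $\theta\to0$.
\item[(c)] All entries of $K_0$ and $\overline K_0$ are positive, and $K_0\varphi=\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Translating one of the two bridges along $\VV$, or exchanging the two, preserves both $\overline W_\theta$ and irreducibility. This gives the form of $\overline K_\theta$ and the symmetry. Let $f_n$ be the part of $\sum_zp_\theta(z)$ that comes from pairs of height $n$. Splitting pairs of bridges into irreducible ones gives
\[
\sum_{n\ge0}u_n^2t^n=\sum_{j\ge0}\Big(\sum_{n\ge1}f_nt^n\Big)^j.
\]
By \eqref{un}, this is finite for $0\le t<1$ and infinite for $t=1$. Hence $\sum_nf_n=1$. The convergence follows from \eqref{dom} by dominated convergence.

(b) Only pairs that meet contribute to $V_\theta$. Use \eqref{dommeet} and dominated convergence.

(c) Let $\gamma=(0,e_1)$, and let $\tg$ go from $z$ to $z'$ inside $\VV$ and then take the step $e_1$. This is an irreducible pair of bridges with gap $z'$ and positive weights. The event $\{\beta=\tilde\beta=\infty\}$ occurs exactly when $X[0,H_L]$ and $\tX[0,\tilde H_L]$ are bridges. So summing \eqref{law} over pairs of bridges gives $\varphi=K_0\varphi$.
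\end{proof}

\subsection{Stability of the fixed point}
The next lemma is the only place where $d\ge4$ is needed. Its part (b) is used only in Section \ref{aver}.

\begin{lemma}\label{fred}
There is a $c_2\in(0,\min\{c_1,a/4\})$ such that, for each $\theta\in\mathcal C(c_2)$:
\begin{enumerate}
\item[(a)] $K_\theta\varphi_\theta=\varphi_\theta$ for some function $\varphi_\theta:\VV\to[\kappa/2,2]$;
\item[(b)] $\sup_{z,z'}\sum_{j\ge0}K_\theta^j(z,z')<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $\theta$, the values of $p_\theta$ at the unit vectors of $\VV$ are bounded below. So its Fourier transform, which is real, satisfies $1-\hat p_\theta(k)\ge c|k|^2$ on the torus $\mathbb T^{d-1}$. Since $d-1\ge3$, the function $|k|^{-2}$ is integrable. With $dk$ the normalized Haar measure, set
\[
G_\theta(z):=\int_{\mathbb T^{d-1}}\frac{e^{i\langle k,z\rangle}}{1-\hat p_\theta(k)}\,dk.
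\]
This function vanishes at infinity by the Riemann--Lebesgue lemma. By dominated convergence, $G_\theta\to G_0$ uniformly as $\theta\to0$. Convolution with $G_\theta$ maps $\ell^1(\VV)$ boundedly into the functions that vanish at infinity, and $(I-\overline K_\theta)G_\theta f=f$ for $f\in\ell^1(\VV)$.

The matrix $V_\theta$ maps $\ell^\infty(\VV)$ into $\ell^1(\VV)$ with norm at most $\|V_\theta\|_1$, and it is a norm limit of finite matrices. Thus $G_\theta V_\theta$ is compact on $\ell^\infty(\VV)$. The operators $M_\theta:=I-G_\theta V_\theta$ converge in norm to $M_0$, and
\begin{equation}\label{factor}
(I-\overline K_\theta)M_\theta=I-K_\theta.
\end{equation}

We need a maximum principle: \emph{if $f$ vanishes at infinity and $K_0f=f$, then $f=0$.} Otherwise, after a change of sign, $f/\varphi$ attains a positive maximum. At that point $f/\varphi$ is an average of all its values with positive weights, by Lemma \ref{kernels}(c). So it is a positive constant, which is impossible because $\varphi\ge\kappa$. The same proof works for $\overline K_0$, with $1$ in place of $\varphi$.

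Suppose that $M_0f=0$. Then $f=G_0V_0f$ vanishes at infinity, and $K_0f=f$ by \eqref{factor}. So $f=0$. By the Fredholm alternative $M_0$ is invertible. Hence so is $M_\theta$ for small $\theta$, and $M_\theta^{-1}\to M_0^{-1}$ in norm.

(a) The function $M_0\varphi-\varphi_\infty$ vanishes at infinity, and it is fixed by $\overline K_0$ because of \eqref{factor}. So $M_0\varphi$ is the constant $\varphi_\infty$. Define $\varphi_\theta:=M_\theta^{-1}\varphi_\infty$. Since $\overline K_\theta$ fixes constants, \eqref{factor} gives $K_\theta\varphi_\theta=\varphi_\theta$. As $\theta\to0$, $\varphi_\theta$ converges uniformly to $\varphi$, whose values lie in $[\kappa,1]$.

(b) By (a), all powers of $K_\theta$ have norm at most $4/\kappa$ on $\ell^\infty(\VV)$. The function $\psi:=M_\theta^{-1}G_\theta\mathbf 1_{z'}$ is bounded uniformly in $z'$, and $(I-K_\theta)\psi=\mathbf 1_{z'}$ by \eqref{factor}. Hence $\sum_{j<J}K_\theta^j\mathbf 1_{z'}=\psi-K_\theta^J\psi$ is bounded uniformly in $J$ and $z'$.
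\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
Fix $\theta\in\Ceq=\mathcal C(c_2)$. Let $A_n(z,z')$ be the total $W_\theta$-weight of all pairs of bridges of height $n$ that start at $(0,z)$ and have gap $z'$. Let $K^{(j)}$ be the part of $K_\theta$ that comes from height $j$. Then
\[
A_0=I,\qquad A_n=\sum_{j=1}^nK^{(j)}A_{n-j}.
\]
By induction, $A_n\varphi_\theta\le\varphi_\theta$. So every row sum of $A_n$ is at most $4/\kappa$.

Let $h_n(\omega):=E_o^\omega[F_{H_n}]$ be the total weight of the arcs from the origin to level $n$. For $n\ge1$, split a pair of such arcs at its first common cut level. The result is an element of $\mathcal I_0$ followed by a pair of bridges. Therefore, by \eqref{dom} and \eqref{un},
\begin{equation}\label{L2}
\sup_{n\ge1}\EE\{h_n^2\}\le\frac4\kappa\sum_{\mathcal I_0}W_\theta<\infty,\qquad \EE\{h_n\}\ge u_n\to u_\infty>0.
\end{equation}
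Removing the first step of an arc shows that
\[
h_n(\omega)=\sum_{z\in U}\pi^\theta(\omega,z)\,h_{n-\ell(z)}(T_z\omega),\qquad n\ge1.
\]
So the means $n^{-1}(h_1+\dots+h_n)$ satisfy \eqref{harmonic} up to an error that is $O(1/n)$ in $L^2(\PP)$. By \eqref{L2}, a subsequence of them converges weakly. The limit $h\ge0$ satisfies \eqref{harmonic}, and $\EE\{h\}\ge u_\infty$. By \eqref{harmonic} and ellipticity, $\{h=0\}$ is shift-invariant up to null sets. It is therefore null.

It remains to show that $\Lambda_q(\theta)\ge\lambda$. By Chebyshev's inequality and the Borel--Cantelli lemma, a.s.\ $\max_{|x|\le n}h(T_x\omega)\le n^d$ for all large $n$. Iterating \eqref{harmonic} gives, for such $n$,
\[
0<h(\omega)=E_o^\omega[F_n\,h(T_{X_n}\omega)]\le n^de^{-\lambda n}E_o^\omega[e^{\langle\theta,X_n\rangle}].
\]
This completes the proof. \qed

\section{Proof of our results on averaged large deviations}\label{aver}

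Fix $\theta\in\Ceq$ and $\xi=\nabla\Lambda_a(\theta)$. Constants may now depend on $\theta$.

\subsection{The adjoint equation}

\begin{lemma}\label{adj}
Some $\PP$-a.s.\ positive $\rho\in L^2(\PP)$ satisfies $\rho(\omega)=\sum_z\pi^\theta(T_{-z}\omega,z)\rho(T_{-z}\omega)$ a.s.
\end{lemma}

\begin{proof}
We first bound the column sums of $A_n$. Define $\overline A_n$ like $A_n$, but with $\overline W_\theta$. Its column sums equal $u_n^2\le1$. Let $D^{(j)}$ be the part of $K^{(j)}$ that comes from pairs that meet. Classify a pair of bridges by the first of its irreducible pieces that meets, if there is one. This gives, entrywise,
\[
A_n\le\overline A_n+\sum_{i+j+k=n}\overline A_iD^{(j)}A_k.
\]
Since $\sum_kA_k=\sum_jK_\theta^j$, Lemma \ref{fred}(b) and \eqref{dommeet} imply that
\begin{equation}\label{col}
\sum_zA_n(z,z')\le1+\Big(\sum_j\|D^{(j)}\|_1\Big)\sup_{y,y'}\sum_kA_k(y,y')\le C.
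\end{equation}

Let $\rho_n$ be the total weight of the paths that start on level $-n$, never go below it, and end at the origin. Then $\EE\{\rho_n\}\ge u_n$ by translation invariance. Removing the last step gives
\[
\rho_n(\omega)=\sum_z\pi^\theta(T_{-z}\omega,z)\,\rho_{n-\ell(z)}(T_{-z}\omega),\qquad n\ge1.
\]
So $\rho$ is obtained exactly as $h$ was, once we show that $\sup_n\EE\{\rho_n^2\}<\infty$.

Split a pair of these paths at its last common cut level, or at the starting points if there is none. Suppose that this happens at sites $(x,y)$ on level $-m$. The first parts are pairs of bridges ending at $(x,y)$. Their total $W_\theta$-weight is $\sum_zA_{n-m}(z,y-x)$, which is bounded by \eqref{col}. Translate the second parts by $-x$. They become distinct pairs of paths that start at some $(0,z)$, $z\in\VV$, have a common last point, and have no common cut level. If $X$ and $\tX$ begin with such a pair, then $L$ exceeds the level of that last point. Hence
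\begin{align*}
\EE\{\rho_n^2\}&\le C\sum_{z\in\VV}E_{o,z}\Big[\sum_{i<H_L}\sum_{j<\tilde H_L}F_i\tilde F_j\mathbf 1\{X_i=\tX_j\}\Big]\\
&\le C\sum_{z\in\VV}E_{o,z}\big[S_L^2e^{aS_L/2};\ S_L\ge|z|\big]<\infty.
\end{align*}
\emph{Explanation}: put $s:=s(X[0,H_L])\ge1$. The sum $\sum_{i<H_L}F_i$ is at most $se^{2|\theta|s}$ in the nonnestling case. In the nestling case $\lambda>0$, and it is at most $e^{|\theta|s}/(1-e^{-\lambda})$. The same bounds hold for $\tX$, and $X_i=\tX_j$ forces $S_L\ge|z|$. The last series converges by Lemma \ref{tail}(b).
\end{proof}

\subsection{The invariant measure}
Since $h$ and $\rho$ are both in $L^2(\PP)$, we may define
\[
d\QQ_\xi:=\frac{h\rho}{\EE\{h\rho\}}\,d\PP.
\]
This probability measure is equivalent to $\PP$.

\begin{lemma}\label{erg}
$\QQ_\xi$ is $\hat\pi^\theta$-invariant. Under $\QQ_\xi(d\omega)P_o^{\theta,\omega}$, the process $(T_{X_k}\omega,Z_{k+1})_{k\ge0}$ is ergodic. Every solution of \eqref{harmonic} in $L^2(\PP)$ is a multiple of $h$.
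\end{lemma}

\begin{proof}
For bounded $f$, the shift invariance of $\PP$ and Lemma \ref{adj} give
\[
\EE\{h\rho\,\hat\pi^\theta f\}=\sum_z\EE\{\rho\,\pi^\theta(\cdot,z)\,(hf)\circ T_z\}=\EE\{h\rho f\}.
\]
Let $Y$ be a bounded shift-invariant function of the process, and put $f(\omega):=E_o^{\theta,\omega}[Y]$. Then $\hat\pi^\theta f=f$, and $f(T_{X_k}\omega)\to Y$ by martingale convergence. By invariance,
\[
\int\sum_z\hat\pi^\theta(\omega,z)\big(f(T_z\omega)-f(\omega)\big)^2\,d\QQ_\xi=0.
\]
So $f$ is $\PP$-a.s.\ invariant under all $T_z$. Thus $f$ is constant, and so is $Y$.

Finally, let $h'\in L^2(\PP)$ solve \eqref{harmonic}. Then $h'/h$ lies in $L^1(\QQ_\xi)$ and is fixed by $\hat\pi^\theta$. It is constant by the $L^1$ ergodic theorem.
\end{proof}

\subsection{The half-space version of $h$}\label{version}
For $N\ge0$, let $h_{n,N}\le h_n$ be the total weight of the arcs from the origin to level $n$ that never go below level $-N$. Repeat the Ces\`aro argument of Section \ref{proofmain} for all $N$ at once, along a diagonal subsequence. It produces $\mathcal B_N^+$-measurable functions $g_N:\Omega\to[0,\infty)$, bounded in $L^2(\PP)$ uniformly in $N$, with $\EE\{g_0\}=u_\infty$. With the convention $g_{-1}:=0$, they satisfy
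\begin{equation}\label{gN}
g_N\le g_{N+1},\qquad g_N(\omega)=\sum_z\pi^\theta(\omega,z)\,g_{N+\ell(z)}(T_z\omega)\qquad\PP\text{-a.s.}
\end{equation}
By monotone convergence, $\sup_Ng_N$ is a nonzero solution of \eqref{harmonic} in $L^2(\PP)$. By Lemma \ref{erg}, we may take
\[
h:=\sup_Ng_N\quad\text{everywhere on }\Omega.
\]

Call a probability measure $\QQ$ \emph{admissible} if $\QQ\ll\PP$ on every $\mathcal B_N^+$. Each relation in \eqref{gN}, evaluated at any $T_x\omega$, involves only a half-space of the environment. So all of them hold $\QQ$-a.s.\ for admissible $\QQ$, and the choice of versions of the $g_N$ is irrelevant. When we call such a $\QQ$ invariant, it is understood that \eqref{doob} makes sense, that is, $0<h(T_x\omega)<\infty$ for all $x$, $\QQ$-a.s.

Define a measure $R_N^\omega$ on infinite paths from the origin as follows. The set of paths that begin with a given $\gamma$, ending at $x$, has mass
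\[
w_\theta(\gamma)\,g_{N+\ell(x)}(T_x\omega)\,\mathbf 1\{\gamma\text{ does not go below level }-N\}.
\]
These masses are consistent by \eqref{gN}; on the $\PP$-null set in $\mathcal B_N^+$ where they are not, put $R_N^\omega:=0$. The measure $R_N^\omega$ is $\mathcal B_N^+$-measurable in $\omega$, has total mass $g_N(\omega)$, and is carried by the paths that stay at levels $\ge-N$. As $N\to\infty$, the mass above increases to $w_\theta(\gamma)h(T_x\omega)$. Hence, wherever \eqref{gN} and $0<h<\infty$ hold at all shifts of $\omega$,
\begin{equation}\label{RN}
R_N^\omega(E)\uparrow h(\omega)P_o^{\theta,\omega}(E)\qquad\text{for every event }E.
\end{equation}
Indeed, the inequalities between these measures extend from cylinders to all events, and the total masses converge.

\subsection{Proof of Theorem \ref{second}}
Part (a) is contained in Lemma \ref{erg}.

(b) Let $\QQ$ be admissible and $\hat\pi^\theta$-invariant. Take a bounded measurable $f$ that depends only on $(\omega_x)_{|x|\le b}$, for some integer $b$. Let $E^\omega$ be the set of paths along which $n^{-1}\sum_{k<n}f(T_{X_k}\omega)$ fails to converge to $\int f\,d\QQ_\xi$. By Lemma \ref{erg} and \eqref{RN}, $R_N^\omega(E^\omega)=0$ for $\PP$-a.e.\ $\omega$. This quantity is $\mathcal B_{N+b}^+$-measurable, so it also vanishes $\QQ$-a.s. By \eqref{RN} again, $P_o^{\theta,\omega}(E^\omega)=0$ for $\QQ$-a.e.\ $\omega$. Invariance and bounded convergence now give $\int f\,d\QQ=\int f\,d\QQ_\xi$. Therefore $\QQ=\QQ_\xi$.

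(c) Let $\gamma$ be a concatenation of irreducible bridges $\gamma_1,\dots,\gamma_k$, going from the origin to $x$. Let $E_\gamma$ be the event that the path begins with $\gamma$ and never goes below level $\ell(x)$ afterwards. On $E_\gamma$, the $\gamma_i$ are the first $k$ regeneration blocks. So these events are disjoint for fixed $k$.

Under $R_0^\omega$, the continuation of $\gamma$, translated by $-x$, is governed by $w_\theta(\gamma)R_{\ell(x)}^{T_x\omega}\ge w_\theta(\gamma)R_0^{T_x\omega}$. Hence $R_0^\omega(E_\gamma)\ge w_\theta(\gamma)g_0(T_x\omega)$. The two factors are independent, so
\[
\EE\{R_0^\omega(E_\gamma)\}\ge u_\infty\prod_{i=1}^k\EE\{w_\theta(\gamma_i)\}.
\]
The right-hand sides add up to $u_\infty$, which is the total mass of $\EE\{R_0^\omega\}$. So equality holds for every $\gamma$ and $k$. This says that $\EE\{R_0^\omega\}=u_\infty\nu_\theta$.

By \eqref{RN} and the equivalence of $\QQ_\xi$ and $\PP$, the measure $\nu_\theta$ is absolutely continuous with respect to the law of $X$ under $\QQ_\xi(d\omega)P_o^{\theta,\omega}$. Let $f$ be a function of finitely many steps, and consider the averages $n^{-1}\sum_{j<n}f(Z_{j+1},Z_{j+2},\dots)$. By Lemma \ref{erg}, they converge $\nu_\theta$-a.s.\ to the expectation of $f$ under $\QQ_\xi(d\omega)P_o^{\theta,\omega}$. By the ergodic theorem for the i.i.d.\ blocks, they also converge $\nu_\theta$-a.s.\ to \eqref{mubar}. Thus the steps have law $\bar\mu_\theta$. The last assertion now follows from Theorem \ref{annmin}, as it does in \cite{Y11b}. \qed

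\section{Proof of our result on quenched large deviations}\label{quen}

\begin{proof}[Proof of Theorem \ref{third}]
By Theorem \ref{second}(a) and (c), the pair $(\hat\pi^\theta,\QQ_\xi)$ is allowed in \eqref{ros}. Let $(\hat\pi,\QQ)$ be any allowed pair. By \eqref{harmonic} and ellipticity, $\log h(T_z\omega)-\log h(\omega)$ is bounded $\PP$-a.s. Its integral against $\hat\pi(\omega,z)\,d\QQ(\omega)$ is zero. To see this, truncate $\log h$ at $\pm M$, use invariance, and let $M\to\infty$ by dominated convergence. So \eqref{doob} gives
\[
\int\sum_z\hat\pi(\omega,z)\log\frac{\hat\pi(\omega,z)}{\pi(0,z)}\,d\QQ
=\langle\theta,\xi\rangle-\Lambda_a(\theta)+\int\sum_z\hat\pi(\omega,z)\log\frac{\hat\pi(\omega,z)}{\hat\pi^\theta(\omega,z)}\,d\QQ.
\]
The last term is nonnegative, and it vanishes exactly when $\hat\pi=\hat\pi^\theta$ $\QQ$-a.s. In that case $\QQ$ is $\hat\pi^\theta$-invariant, so $\QQ=\QQ_\xi$ by Theorem \ref{second}(b).
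\end{proof}

\end{document}
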